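\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of interface tightness\\ for the one-dimensional contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the supercritical contact process on $\Z$ with a symmetric,
finite-range kernel, and the interface between the descendants of
$(-\infty,0]$ and the other infected sites. Andjel, Mountford, Pimentel and
Valesin proved that the size $\rho_t$ of this interface is tight, as Cox and
Durrett had conjectured. We give a short proof, which locates both ends of the
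interface relative to the running maximum of the right edge. Its only input is
the classical pair of exponential bounds on the extinction time, and it yields
a stretched exponential tail bound for $\rho_t$, uniformly in $t$.
\end{abstract}

\section{Introduction}

Cox and Durrett \cite{cd} conjectured that a natural interface in the
supercritical contact process on $\Z$ does not grow with time. This was proved
by Andjel, Mountford, Pimentel and Valesin \cite{ampv}. We give a simpler proof
of their theorem.

In the contact process, infected sites recover at rate $1$, and an infected
site $x$ infects $y$ at rate $\lambda p(y-x)$. Throughout, $p$ is a symmetric
probability kernel of finite range whose support generates $\Z$, and
$\lambda>\lambda_c$, so that a single infection survives with positive
probability. The condition on the support is tacit in \cite{ampv} and cannot be
dropped: if $p(\pm2)=1/2$, the even and the odd sites carry independent
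processes, whose edges separate diffusively by \cite{kuczek}.

We use a Harris construction $H$ on $\Z\times\R$, negative times included. It
consists of independent Poisson processes of \emph{marks}: recovery marks of
rate $1$ at each site, and arrows of rate $\lambda p(y-x)$ from $x$ to $y$. We
write $H^{(x,s)}$ for $H$ with the space-time origin moved to $(x,s)$. A
\emph{path} moves forward in time, jumps only along arrows and avoids recovery
marks. If a path leads from $(x,s)$ to $(y,t)$, then $(x,s)$ is an
\emph{ancestor} of $(y,t)$ and $(y,t)$ is a \emph{descendant} of $(x,s)$. A
point \emph{survives} if it has descendants at all later times. The contact
process started from $A\subset\Z$ and its extinction time are
\[
\eta^A_t=\{y: (y,t)\text{ has an ancestor in }A\times\{0\}\},
\qquad \tau^A=\inf\{t\ge0:\eta^A_t=\varnothing\};
\]
we write $\eta^x_t$ and $\tau^x$ when $A=\{x\}$. The law of $H$ is invariant
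under translations, under reflection of space, and under reversal of time and
of the arrows. The last invariance is called \emph{duality}.

The interface is described by
\[
r_t=\max\eta_t^{(-\infty,0]},\qquad
l_t=\min\bigl(\eta^{\Z}_t\setminus\eta_t^{(-\infty,0]}\bigr),\qquad
\rho_t=r_t-l_t,
\]
and $\rho_t^+$, $\rho_t^-$ denote the positive and negative parts of $\rho_t$.

\begin{theorem}\label{main}
The family $\{\rho_t\}_{t\ge0}$ is tight. Moreover, there are $c,C>0$ such that
\[
\P(|\rho_t|>L)\le C\exp(-L^c)\qquad\text{for all }t\ge0\text{ and }L\ge0.
\]
\end{theorem}

In the grass-bushes-trees model \cite{dsw}, the sites of
$\eta_t^{(-\infty,0]}$ hold trees and the other sites of $\eta^\Z_t$ hold
bushes. Thus $\rho_t^+$ measures the overlap of the two species and $\rho_t^-$
the gap between them. The equilibria of this interface are studied in
\cite{amv}. Tightness for related models is proved in \cite{val} by counting
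inversions and in \cite{av} by a renewal construction.

The proof in \cite{ampv} builds descendancy barriers from the block
construction of Mountford and Sweet \cite{ms}, places them along the right
edge, and shows that their cones overlap in a chain. Tzioufas \cite{tz} later
obtained a cone in which $\eta^0$ and $\eta^\Z$ agree, with positive
probability, from the shape theorem. We keep from \cite{ampv} the idea of
finding apexes of such cones on the edge by repeated trials. We do not need the
blocks, the chain of cones, the edge speed or survival on a half-line. We only
use that there are $c,C>0$ such that, for all finite $A\subset\Z$ and $t\ge0$,
\begin{align}
\P(\tau^A<\infty)&\le e^{-c|A|},\label{big}\\
\P(t<\tau^A<\infty)&\le Ce^{-ct}.\label{late}
\end{align}
These standard bounds are Theorem I.2.30 of \cite{lig}. They are derived there,
for nearest neighbors, from the comparison with oriented percolation of
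Bezuidenhout and Grimmett \cite{bg}, which holds for finite range as well
\cite{bgray}; for the finite-range statements see also \cite[Section 2]{val}
and \cite[Section 2.1]{mbv}.

Our argument is organized around the running maximum
\[
q_t=\max_{0\le s\le t}r_s\quad(t\ge0),\qquad q_t=0\quad(t<0).
\]
Suppose that $q$ first reached the site $l_t$ about $m$ time units before $t$,
with $m$ large. Shortly before that moment, it is very likely that the edge
visited the apex of a cone, at distance $O(\sqrt m)$ from $l_t$. At time $t$
this one cone has width of order $m$, so it contains $l_t$, which is
impossible. This controls $\rho_t^+$ and is carried out in Section \ref{plus}.
Section \ref{minus} controls $\rho_t^-$ by a union bound, using that $q$ is
monotone and has bounded speed.

\section{Tightness of $\{\rho_t^+\}$}\label{plus}

A quantity is \emph{negligible in $n$} if it is at most $C\exp(-n^c)$, with
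$c,C>0$ depending only on $\lambda$ and $p$. In particular, such bounds are
uniform in $t$. An event holds \emph{with overwhelming probability (w.o.p.) in
$n$} if the probability of its complement is negligible in $n$. Negligibility
is preserved by polynomial factors, by summing over all values from $n$ on, and
by replacing $n$ with a positive power of $n$. When proving it, we may and do
assume that the parameter is large.

\subsection{Speed of the infection}

\begin{lemma}\label{speed}
There is a positive integer $v$ such that, for all $h>0$:
\begin{itemize}
\item[(i)] $\P(r_u\ge r_s+vh\text{ for some }u\in[s,s+h])\le2e^{-h}$ for all
$s\ge0$;
\item[(ii)] $\P(q_{s+h}\ge q_s+vh)\le 2e^{-h}$ for all $s\in\R$;
\item[(iii)] $\P(\eta^0_u\not\subset[-vh,vh]\text{ for some }u\le h)\le4e^{-h}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa=\lambda\sum_yp(y)e^y$ and take $v\ge\kappa+1$. The process
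$e^{-\kappa u}\sum_{x\in\eta_u^{(-\infty,0]}}e^x$ is a nonnegative
supermartingale that starts below $2$. It reaches $e^h$ if $r_u\ge vh$ for some
$u\le h$, so the maximal inequality gives (i) for $s=0$. For $s>0$, compare
with the process restarted from $(-\infty,r_s]$ at time $s$. Part (ii) follows
from (i), since $r_s\le q_s$ for $s\ge0$ and $q_{s+h}-q_s\le q_h$ for $s<0$.
Part (iii) follows from (i) and its mirror image.
\end{proof}

The next lemma is a form of the classical lower large deviation bound for the
edge; see \cite{dg} for nearest neighbors and \cite{ds} for finite range in
discrete time. To keep the paper self-contained, we deduce it from \eqref{big}
and \eqref{late}. Random walks embedded in the Harris construction are used in
a similar spirit in \cite{neu} and \cite{mbv}.

\begin{lemma}\label{steer}
There is $\beta>0$ such that, w.o.p.\ in $h$, either $\eta^0_h=\varnothing$ or
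there is $y\in\eta^0_h\cap[\beta h,vh]$ such that $(y,h)$ survives.
\end{lemma}

\begin{proof}
(A) \emph{A surviving process is large.} During a unit time interval, each site
independently has a recovery mark and no outgoing arrow with probability at
least $\varepsilon=(1-e^{-1})e^{-\lambda}$. If this happens at all infected
sites, the process dies. Hence, by \eqref{late}, for a small enough $a>0$,
\begin{equation}\label{size}
\P(0<|\eta^0_T|\le aT)\le\varepsilon^{-aT}\,\P(T<\tau^0<\infty)
\quad\text{is negligible in }T.
\end{equation}

(B) \emph{By symmetry, its rightmost sites advance on average.} Let
$k=\lfloor aT/4\rfloor$ and let $A$ be any set of $k$ sites. Choose
$A'\subset A$ with at least $k/(2v\sqrt T+1)$ sites, at mutual distances
greater than $2v\sqrt T$. Call a path from $(y,0)$ \emph{confined} if it lasts
at least until time $\sqrt T$ and stays within $v\sqrt T$ of $y$ up to that
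time. For $y\in A'$, the events that a confined path starts at $(y,0)$ depend
on disjoint space-time boxes. By Lemma \ref{speed}(iii), each has probability
at least $\P(\tau^0=\infty)/2$. So, w.o.p.\ in $T$, one of them occurs. Let $Y$
be the leftmost site of $A'$ for which it does, and let
\[
\zeta=\{\gamma(T)-Y:\gamma\text{ is a confined path from }(Y,0)
\text{ to time }T\},
\]
with $\zeta=\varnothing$ if $Y$ does not exist. Reflecting about $y$ the marks
in the box of $y$ and the marks after time $\sqrt T$ preserves the law of $H$
and the event $\{Y=y\}$. Therefore $\zeta$ and $-\zeta$ have the same law.

Applying Lemma \ref{speed}(iii), \eqref{late} and \eqref{size} to each site of
$A'$, we find that, w.o.p.\ in $T$, we have $Y+\zeta=\eta^Y_T$ and the event
\[
G=\{|\zeta|>aT,\ \zeta\subset[-vT,vT]\}
\]
occurs. On $G$, let $D$ and $D'$ be the $k$th largest and the $k$th smallest
element of $\zeta$; off $G$, let $D=D'=0$. Then $D-D'\ge aT/2$ on $G$, and $D'$
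has the law of $-D$. Thus
\[
|D|\le vT,\qquad \E D=\tfrac12\E(D-D')\ge aT/5,
\]
and on $G$ the set $\eta^A_T$ has at least $k$ sites in $[\min A+D,\infty)$.

(C) \emph{Iteration.} Let $J=\lceil\sqrt h\,\rceil$ and $T=h/J$. For
$1\le j<J$, apply (B) in the time interval $[jT,(j+1)T]$, taking for $A$ the
$k$ rightmost sites of $\eta^0_{jT}$ (or a fixed set, if there are fewer than
$k$). This gives events $G_j$ and variables $D_j\in[-vT,vT]$ whose conditional
means, given the marks up to time $jT$, are at least $aT/5$. By the
Azuma--Hoeffding inequality, $\sum_jD_j\ge ah/6$ w.o.p.\ in $h$. Also, w.o.p.\
in $h$, all the $G_j$ occur, and $\eta^0_T$ is either empty or has at least $k$
sites in $[-vT,\infty)$. In the latter case, by induction on $j$, the $k$
rightmost sites of $\eta^0_h$ are at least $-vT+ah/6\ge ah/7$. By Lemma
\ref{speed}(iii) and \eqref{big}, w.o.p.\ in $h$ they are at most $vh$ and one
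of them survives. Take $\beta=a/7$.
\end{proof}

We will use Lemma \ref{steer} in its dual form. Given $x\in\Z$ and $0<h\le t$,
w.o.p.\ in $h$,
\begin{equation}\label{dual}
\text{if }x\in\eta^\Z_t,\text{ then }(x,t)\text{ has an ancestor }(y,t-h)
\text{ with }y\in\eta^\Z_{t-h}\cap[x-vh,\,x-\beta h].
\end{equation}
By reflection, the same holds with the interval $[x+\beta h,\,x+vh]$.

\subsection{Cones of descendants}

For $K\in\N$ and $w\in\N\cup\{\infty\}$, define
\[
S_w=\bigl\{\eta_n^{[-K,K]}\text{ and }\eta^\Z_n\text{ agree on }
[-\beta n,\beta n]\text{ for all integers }0\le n<w\bigr\}.
\]

\begin{lemma}\label{cone}
\textup{(i)} $\P(S_w\setminus S_\infty)$ is negligible in $w$, uniformly in
$K$.

\textup{(ii)} There is $K$ such that $\P(S_\infty)\ge1/2$.
\end{lemma}

\begin{proof}
For $n\ge1$, put $h=\lceil\sqrt n\,\rceil$ and $m=n-h\ge0$. Let $F_n$ be the
event that, for every $x\in\eta^\Z_n\cap[-\beta n,\beta n]$, the point $(x,n)$
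has an ancestor $(y,m)$ with $y\in\eta^\Z_m\cap[-\beta m,\beta m]$. If $n$ is
large, then $vh\le\beta m$, so
\[
[x-vh,\,x-\beta h]\subset[-\beta m,\beta m]\qquad\text{for }0\le x\le\beta n.
\]
By \eqref{dual} and its mirror image, $F_n$ holds w.o.p.\ in $n$. On $F_n$, the
agreement required in $S_\infty$ at time $m$ implies the agreement at time $n$.
Hence $S_w\setminus S_\infty\subset\bigcup_{n\ge w}F_n^c$, which proves (i).

Now fix $w$ such that $\P(S_w\setminus S_\infty)\le1/4$ for all $K$. The event
$S_w$ concerns finitely many points $(x,n)$, and each of them with
$x\in\eta_n^\Z$ has an ancestor in $[-K,K]\times\{0\}$ once $K$ is large
enough. So $\P(S_w)\ge3/4$ for large $K$, and (ii) follows.
\end{proof}

Fix $K$ as in (ii). Call $(z,s)$ a \emph{$w$-source} if all points of
$[z-K,z+K]\times\{s+1\}$ descend from $(z,s)$ and $H^{(z,s+1)}\in S_w$. An
$\infty$-source is simply called a \emph{source}; it plays the role of the apex
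of a barrier in \cite{ampv}. The two conditions are independent, and the first
has positive probability because the support of $p$ generates $\Z$. So there is
$\delta>0$ such that, for every $w$, a given point $(z,s)$ is a $w$-source with
probability at least $\delta$. This event depends only on the marks in the time
interval $[s,s+w]$. Finally, if $(z,s)$ is a source, $s\ge0$ and $t-s$ is a
positive integer, then
\begin{equation}\label{source}
(x,t)\text{ descends from }(z,s)\quad\text{whenever }x\in\eta^\Z_t
\text{ and }|x-z|\le\beta(t-s-1).
\end{equation}

\subsection{Proof of tightness of $\{\rho_t^+\}$}

\begin{lemma}\label{record}
For $m\in\N$ and $t\ge m+\sqrt m$, the probability
$\P(q_{t-m-1}<l_t\le q_{t-m})$ is negligible in $m$.
\end{lemma}

\begin{proof}
Let $w=\lfloor m^{1/4}\rfloor$ and $s_i=t-m-iw$ for $1\le i\le w$. These times
lie in $[t-m-\sqrt m,\,t-m-1]$. Given the marks up to time $s_i$, the point
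$(r_{s_i},s_i)$ is a $w$-source with probability at least $\delta$, and whether
it is one is decided by time $s_i+w$. So, with probability at least
$1-(1-\delta)^w$, one of these $w$ points is a $w$-source. Apply Lemma
\ref{cone}(i) and Lemma \ref{speed}(i) to each of them. We obtain that, w.o.p.\
in $m$, there is $s\in\{s_1,\dots,s_w\}$ such that
\[
(r_s,s)\text{ is a source}\qquad\text{and}\qquad
r_u<r_s+v\sqrt m\quad\text{for all }u\in[s,t-m].
\]
Suppose that, in addition, $q_{t-m-1}<l_t\le q_{t-m}$. Then $q_{t-m}=r_u$ for
some $u\in(t-m-1,t-m]$, so
\[
r_s\le q_{t-m-1}<l_t\le r_u<r_s+v\sqrt m\le r_s+\beta(t-s-1),
\]
because $t-s-1\ge m$ and $m$ is large. By \eqref{source}, $(l_t,t)$ descends
from $(r_s,s)$. Thus $l_t\in\eta_t^{(-\infty,0]}$, contrary to the definition
of $l_t$.
\end{proof}

\begin{proposition}\label{ends}
For $t\ge0$ and $n\in\N$, w.o.p.\ in $n$,
\[
r_t<q_{t-n}+vn\qquad\text{and}\qquad l_t>q_{t-n}-vn.
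\]
\end{proposition}

\begin{proof}
The first inequality follows from $r_t\le q_t$ and Lemma \ref{speed}(ii). Since
$l_t\in\eta_t^{[1,\infty)}$, the mirror image of Lemma \ref{speed}(i) gives
$\P(l_t\le-vh)\le2e^{-h}$ for $h\ge t$. Taking $h=n$ proves the second
inequality when $t\le n$.

Let $t>n$. Then $l_t>-vt$ w.o.p.\ in $t$. By \eqref{dual} with $h=t$, w.o.p.\
in $t$ every site of $\eta^\Z_t\cap(-vt,\beta t]$ belongs to
$\eta_t^{(-\infty,0]}$. Together with Lemma \ref{speed}(ii), this shows that
$l_t>\beta t\ge q_{\sqrt t}$ w.o.p.\ in $t$, hence w.o.p.\ in $n$.

If $q_{\sqrt t}<l_t\le q_{t-n}$, let $m\ge n$ be the largest integer with
$l_t\le q_{t-m}$. Then $q_{t-m-1}<l_t\le q_{t-m}$, and $t-m>\sqrt t\ge\sqrt m$
because $q$ is nondecreasing. Summing the bound of Lemma \ref{record} over
$m\ge n$, we conclude that $l_t>q_{t-n}$ w.o.p.\ in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (first part)]
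By Proposition \ref{ends}, $\rho_t<2vn$ w.o.p.\ in $n$.
\end{proof}

\section{Tightness of $\{\rho_t^-\}$}\label{minus}

It remains to show that $\eta^\Z_t$ has no long gap near the random site
$q_{t-n}$.

\begin{lemma}\label{gap}
For $t\ge0$ and any deterministic set $I$ of $n$ integers, $\eta^\Z_t$ meets
$q_{t-n}+I$ w.o.p.\ in $n$.
\end{lemma}

\begin{proof}
For $z\in\Z$, let $\sigma_z$ be the infimum of the $u\ge0$ such that
$(z+I)\times\{t\}$ has no ancestor at time $t-u$. By duality, $\sigma_z$ has
the law of $\tau^I$. The variable $q_{t-k}$ is independent of the marks after
time $t-k$, and these marks determine $\sigma_z$ whenever $\sigma_z\le k$.

Write $Q=q_{t-n}$. If $\eta_t^\Z$ misses $Q+I$, then $\sigma_Q<\infty$. By
independence and \eqref{big}, $\P(\sigma_Q\le n)\le e^{-cn}$. For an integer
$k>n$, we have $q_{t-k}\le Q\le q_t$. So, by Lemma \ref{speed}(ii), outside an
event of probability $2e^{-k}$ we have $Q=q_{t-k}+j$ with $0\le j<vk$. A union
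bound over $j$, independence and \eqref{late} give
\[
\P(k-1<\sigma_Q\le k)\le2e^{-k}+vk\,\P(k-1<\tau^I\le k)
\le2e^{-k}+Cvk\,e^{-c(k-1)}.
\]
The sum of these bounds over $k>n$ is negligible in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (second part)]
Let $Q=q_{t-n}$. By Proposition \ref{ends} and Lemma \ref{gap}, w.o.p.\ in $n$
we have $l_t>Q-vn$ and $r_t<Q+vn$, and $\eta^\Z_t$ contains sites
\[
x\in(Q-vn-n,\,Q-vn]\qquad\text{and}\qquad x'\in[Q+vn,\,Q+vn+n).
\]
As $x<l_t$, the site $x$ belongs to $\eta_t^{(-\infty,0]}$, so $r_t\ge x$. As
$x'>r_t$, the site $x'$ does not, so $l_t\le x'$. Hence
$\rho_t\ge x-x'>-(2v+2)n$. With the first part, this shows that
$\P(|\rho_t|>(2v+2)n)$ is negligible in $n$, uniformly in $t$. Taking
$n=\lfloor L/(2v+2)\rfloor$ proves the theorem.
\end{proof}

\end{document}
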